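\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,lined,linesnumbered,noend]{algorithm2e}
\usepackage{hyperref}

\newcommand{\doc}{\mathsf{D}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Sol}{\mathsf{Sol}}
\newcommand{\LR}{\mathsf{LR}}
\newcommand{\SL}{\mathsf{SL}}
\newcommand{\Slice}{\mathsf{Slice}}
\newcommand{\Open}{\mathsf{Open}}
\newcommand{\Explore}{\mathsf{Explore}}
\newcommand{\ta}{\mathtt{a}}
\newcommand{\tb}{\mathtt{b}}
\newcommand{\tc}{\mathtt{c}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}

\title{Convex Gap-Constraint Languages:\\ Document-Independent Delay and a Dichotomy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
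\maketitle

\begin{abstract}
A subsequence query consists of a string $u$ and a set $\C$ of \emph{gap-constraints} $(i,j,L)$, where $L$ is a regular language. Its results on a document $\doc$ are the embeddings of $u$ as a subsequence of $\doc$ in which, for each constraint, the factor between the images of $i$ and $j$ lies in $L$. Such queries model complex event recognition, and deciding whether they have a result is NP-complete. Amarilli, Manea, Ringleb and Schmid showed that one result can be found in time $O(|\doc|(|u|+\lVert\C\rVert))$ if all languages are \emph{left-convex}, that is, if $xyz\in L$ and $y\in L$ imply $xy\in L$. They enumerate all results with delay $O(|\doc|\,|u|(|u|+\lVert\C\rVert))$.

We remove the document from the delay. After preprocessing in the time needed to find one result, which is optimal under SETH, we enumerate all results with worst-case delay $O(|u|(|u|+|\C|))$. For languages that are both left- and right-convex, such as length constraints, the delay is $O(|u|+|\C|)$. We also prove a dichotomy for all classes of regular languages used together with length constraints. Either all languages of the class are left-convex or all are right-convex, and our algorithm applies, or matching is NP-complete.
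\end{abstract}

\section{Introduction}\label{sec:intro}

A \emph{complex event recognition} (CER) system searches a long sequence of events for occurrences of a short pattern~\cite{survey}. The events of an occurrence need not be adjacent, but the query may restrict what happens between them. It may, for example, bound their distance or forbid an intervening event. One sequence can contain very many occurrences, so the time spent on each of them matters as much as the time needed to find the first.

\emph{Subsequence matching with gap-constraints} isolates this task. The event sequence is a document $\doc\in\Sigma^*$ and the pattern is a string $u\in\Sigma^*$. An \emph{embedding} $e$ sends the positions of $u$, in increasing order, to positions of $\doc$ carrying the same letters. A \emph{gap-constraint} $(i,j,L)$ asks that the letters strictly between $e(i)$ and $e(j)$ spell a word of $L$. If $L$ consists of all words with length in an interval $[a,b]$, we speak of a \emph{length constraint}.

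For example, let $u=\ta\tb\tc$ and $\doc=\ta\ta\tb\tb\tc\tb\tc$. Require one or two letters between the first two matched positions, and at most two occurrences of $\tb$ between the first and the last. The satisfying embeddings are $(1,3,5)$, $(1,4,5)$ and $(2,4,5)$.

Given $u$, $\doc$ and a set $\C$ of regular gap-constraints, there are two basic tasks: (1) find an embedding that satisfies $\C$, and (2) enumerate all such embeddings. Constraints between neighbouring positions were studied in~\cite{KSSSW,DKMS}. For arbitrary pairs of positions, task (1) is NP-complete~\cite{MRS}. Amarilli, Manea, Ringleb and Schmid~\cite{AMRS} found a condition on the languages that makes both tasks tractable, however the constraints overlap.

\begin{definition}[\cite{AMRS}]
A language $L$ is \emph{left-convex} if $xyz\in L$ and $y\in L$ imply $xy\in L$, for all words $x,y,z$. It is \emph{right-convex} if they imply $yz\in L$.
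\end{definition}

Length constraints, bounds on letter counts, and languages given by forbidden factors have both properties. Write $T=|\doc|(|u|+\lVert\C\rVert)$, where $\lVert\C\rVert$ is the total size of the constraints. For left-convex languages, \cite{AMRS} solves task (1) in time $O(T)$, which is optimal under the strong exponential time hypothesis (SETH). It solves task (2) with preprocessing time $O(T)$ and delay $O(|u|\cdot T)$, or delay $O(T)$ if the languages are also right-convex. To our knowledge, these are the best bounds known.

Two questions remain. First, each result may cost a new pass over the document, so listing $|\doc|$ results may take quadratic time. Can the delay be independent of $\doc$ while all bounds stay polynomial in the query? Second, hardness is shown in~\cite{AMRS} for a few particular languages, and a dichotomy is left open. Does every failure of convexity lead to hardness?

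\subsection{Our Contribution}

Our main theorem answers the first question. It strengthens both the matching and the enumeration theorem of~\cite[Theorems~1.3 and~1.4]{AMRS}: the time used there to find one embedding suffices to prepare for all of them. Below, $u_\C(\doc)$ is the set of satisfying embeddings and $|\C|$ is the number of constraints.

\begin{theorem}\label{thm:main}
Suppose that all languages of $\C$ are left-convex, or that all are right-convex. Then $u_\C(\doc)$ can be enumerated deterministically with preprocessing time $O(|\doc|(|u|+\lVert\C\rVert))$ and worst-case delay
\[
O\bigl(|u|\cdot\min\{|u|+|\C|,\ |u|^2\}\bigr).
\]
The algorithm uses space $O(|\doc|(|u|^2+\lVert\C\rVert))$.
\end{theorem}

The delay is smaller than in~\cite{AMRS} by a factor of at least $|\doc|$. It depends neither on the document nor on the sizes of the regular expressions. In particular, $N$ results are listed in time $O(T+N|u|(|u|+|\C|))$.

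The obstacle to such a bound is that a search for one more embedding can run through much of the document and then fail. We therefore run one search for each position of $u$, and let a search move only over document positions that are known to occur in a result. A search that needs to go further waits for another search, and searches that wait for each other are merged. Every step is then charged to a document position that either occurs in a result or can be discarded for all later branches. By always branching on the position of $u$ with the most possible images, we make the total charge proportional to the number of results.

If both forms of convexity hold, a simpler argument saves another factor $|u|$.

\begin{theorem}\label{thm:both}
If every language of $\C$ is both left- and right-convex, then $u_\C(\doc)$ can be enumerated with the same preprocessing time and space, and with delay $O(\min\{|u|+|\C|,|u|^2\})$.
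\end{theorem}

Finally, we answer the second question whenever length constraints are available.

\begin{theorem}\label{thm:dichotomy}
Let $\mathcal K$ be a class of regular languages over a finite alphabet. Consider queries in which each constraint is a length constraint or has its language in $\mathcal K$.
\begin{enumerate}
\item If all languages of $\mathcal K$ are left-convex, or all are right-convex, then the results can be enumerated within the bounds of Theorem~\ref{thm:main}.
\item Otherwise, deciding whether there is a result is NP-complete.
\end{enumerate}
\end{theorem}

Thus, unless $\mathrm P=\mathrm{NP}$, no language can be added to the left-convex class of Theorem~\ref{thm:main}, or to the right-convex one. The dichotomy holds over every alphabet, including a unary one.

\subsection{Further Related Work}

For a \emph{fixed} query, constant delay after linear preprocessing is already known, because the result set is definable in monadic second-order logic~\cite{Bagan,ABMN}. That approach needs an automaton for the whole query, and the product construction is exponential in the number of overlapping constraints. Our bounds are polynomial in the query.

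Left-convex languages give binary relations that are closed under pointwise minimum~\cite{AMRS}. These are known as min-closed relations~\cite{JC}, or as relations with the X-underbar property~\cite{GWW,GKS}. Bagan, Durand, Filiot and Gauwin~\cite{BDFG} enumerate the answers of conjunctive queries over them with delay linear in the database. For queries without projection, we obtain a delay independent of the database (Corollary~\ref{cor:cq}).

Several of our tools come from earlier work. The two tables that represent a constraint and the rule for advancing a pointer are from~\cite{AMRS}; the rule is an instance of advancing a forbidden state in the sense of Chase and Garg~\cite{CG}. Our stack of merging searches is modelled on path-based algorithms for strong components~\cite{Gabow} and resembles Gusfield's search for rotations in stable matchings~\cite{Gusfield}. Spacing out results with a queue, and releasing known results to cover later work, are established techniques~\cite{Uno,CK,DHK}. Bringmann, Fischer and Wang~\cite{BFW} give a general conversion from listing to enumeration that costs polylogarithmic factors in the preprocessing; we argue directly to avoid these. Theorem~\ref{thm:both} uses the classical representation of a lattice by the closed sets of a digraph~\cite{PQ,Gusfield}, together with reverse search~\cite{AF}.

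Theorem~\ref{thm:dichotomy} has two close relatives. Jeavons and Cooper~\cite{JC} show that the class of \emph{all} max-closed relations is maximal among tractable classes. Bodirsky, Martin and Mottet~\cite{BMM} classify constraint problems over $(\mathbb Z,<)$, where variants of minimum and maximum give tractable cases. Our hardness proof has only length constraints at its disposal, and must handle relations that depend on the letters of a document.

\section{Preliminaries}\label{sec:prelim}

We write $[i,j]=\{i,\dots,j\}$ and $[j]=[1,j]$. For a word $w$, we write $w[i]$ for its $i$-th letter, $w[i:j]$ for $w[i]\cdots w[j]$, and $w^R$ for its reversal. The word $w[i:i-1]$ is the empty word $\varepsilon$. Mappings defined on $[k]$ are treated as vectors and are compared pointwise.

\subsection{Embeddings and Gap-Constraints}

Let $k=|u|$ and $n=|\doc|$. We assume $1\le k\le n$. An \emph{embedding} of $u$ in $\doc$ is a strictly increasing map $e\colon[k]\to[n]$ with $\doc[e(i)]=u[i]$ for all $i$. For $i<j$, its \emph{$(i,j)$-gap} is $\doc[e(i)+1:e(j)-1]$. The embedding \emph{satisfies} $(i,j,L)$ if this gap belongs to $L$.

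As in~\cite{AMRS}, a length constraint is written $(i,j,[a,b])$ and has constant size. Any other constraint is given by a regular expression and has the size of that expression. The sum of these sizes is $\lVert\C\rVert$. Several constraints may concern the same pair $(i,j)$.

\subsection{Matching and Enumeration}

The \emph{matching problem} asks whether $u_\C(\doc)\ne\emptyset$. An \emph{enumeration algorithm} runs a preprocessing phase, outputs each element of $u_\C(\doc)$ exactly once in some order, and then signals the end. Its \emph{delay} is the longest time between two consecutive events after the preprocessing. We use the word RAM with words of logarithmic length.

A language $L$ is right-convex exactly when $L^R$ is left-convex. Reversing $u$, $\doc$ and the constraints takes linear time, and translating a result back takes time $O(k)$. It therefore suffices to prove Theorem~\ref{thm:main} for left-convex languages.

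\section{Left-Convex Gap-Constraints as Ceilings}\label{sec:ceilings}

We first restate the problem in a form that no longer mentions languages.

\begin{definition}
A \emph{ceiling system} with $k\le n$ variables consists of sets $V_1,\dots,V_k\subseteq[n]$ and a list of \emph{ceilings} $(i,j,f)$, where $i,j\in[k]$ are distinct and $f\colon[n]\to\mathbb Z$ is given by a table. A vector $e$ \emph{violates} $(i,j,f)$ if $e(j)>f(e(i))$. A \emph{solution} is a vector of $V_1\times\dots\times V_k$ that violates no ceiling. The system is \emph{monotone} if, for every ceiling $(i,j,f)$, the function $f$ is nondecreasing on $V_i$.
\end{definition}

The ceilings will stay fixed while the sets $V=(V_1,\dots,V_k)$ shrink, so we denote the set of solutions by $\Sol(V)$. Each $V_j$ is stored as a sorted linked list. A solution $e$ \emph{uses} the value $e(j)$ of $V_j$. Let $\deg(i)$ be one plus the number of ceilings that involve $i$, and let
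\[
m=\sum_{i\in[k]}\deg(i)\ \ge k .
\]

\begin{observation}\label{obs:advance}
If $g$ violates $(i,j,f)$ and $e\ge g$ is a solution, then $e(i)>g(i)$.
\end{observation}

Indeed, $e(i)=g(i)$ would give $e(j)\ge g(j)>f(e(i))$.

For a language $L$, let $R_L=\{(p,q): 1\le p<q\le n,\ \doc[p+1:q-1]\in L\}$. With $\max\emptyset=0$, define
\[
\LR_L(p)=\max\{q:(p,q)\in R_L\},\qquad \SL_L(q)=\max\{p:(p,q)\in R_L\}.
\]

\begin{lemma}[{\cite[Lemmas~4.5 and~4.6]{AMRS}}]\label{lem:tables}
If $L$ is left-convex and $p,q\in[n]$, then $(p,q)\in R_L$ if and only if $q\le\LR_L(p)$ and $p\le\SL_L(q)$. Both tables can be computed in time $O(n|r|)$ from a regular expression $r$ for $L$.
\end{lemma}

\begin{lemma}\label{lem:translate}
If all languages of $\C$ are left-convex, we can construct in time $O(n(k+\lVert\C\rVert))$ a ceiling system with $\Sol(V)=u_\C(\doc)$ and $m=O(\min\{k+|\C|,k^2\})$. If they are also right-convex, the system is monotone.
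\end{lemma}

\begin{proof}
Start with $V_i=\{p:\doc[p]=u[i]\}$. The ceilings $(i+1,i,p\mapsto p-1)$ make every solution strictly increasing. A length constraint $(i,j,[a,b])$ becomes the two ceilings $(i,j,p\mapsto p+b+1)$ and $(j,i,q\mapsto q-a-1)$.

Any other constraint $(i,j,L)$ becomes $(i,j,\LR_L)$ and $(j,i,\SL_L)$, which is correct by Lemma~\ref{lem:tables}. We also remove from $V_i$ all $p$ with $\LR_L(p)=0$, and from $V_j$ all $q$ with $\SL_L(q)=0$; no solution uses them. Finally, ceilings with the same ordered pair of variables are replaced by their pointwise minimum. This leaves at most $\min\{k+2|\C|,k^2\}$ ceilings.

Suppose that $L$ is right-convex, and let $(p,q'),(p',q)\in R_L$ with $p<p'$ and $q<q'$. Applying right-convexity to $x=\doc[p+1:p']$, $y=\doc[p'+1:q-1]$ and $z=\doc[q:q'-1]$ gives $(p',q')\in R_L$. Thus $R_L$ is closed under pointwise maximum. Hence $\LR_L$ and $\SL_L$ are nondecreasing on the arguments at which they are nonzero. The remaining ceilings are nondecreasing by definition, and taking minima preserves this.
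\end{proof}

\section{Finding the Used Values of a Slice}\label{sec:slice}

Our enumeration will fix a variable $b$ to each of its values in increasing order. The solutions in which $b$ takes the first remaining value form the \emph{slice}
\[
Z=\{e\in\Sol(V): e(b)\le e'(b)\text{ for all }e'\in\Sol(V)\}.
\]
We also allow $b=0$, in which case $Z=\Sol(V)$. Algorithm~\ref{alg:slice} finds all values used by $Z$. It cannot afford to read the lists $V_j$ in full, since they may be much longer than $Z$.

We describe its state first. For each variable $j$ it keeps an initial segment $U_j$ of $V_j$, whose values are called \emph{confirmed}. The first value of $V_j$ after $U_j$, if there is one, is the \emph{candidate} $c_j$. A solution $e$ is \emph{$j$-fresh} if $e(j)\notin U_j$; it then satisfies $e(j)\ge c_j$. A variable $j$ is marked \emph{finished} once $Z$ is known to contain no $j$-fresh solution.

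The searches in progress form a stack of \emph{groups} $(G,g)$. Here $G$ is a set of variables that can only be fresh simultaneously, and $g$ is a lower bound on the solutions in which they are fresh. The top group raises $g$ by Observation~\ref{obs:advance}. For its own variables, it deletes the values that it passes. For another variable $i$, it moves only over confirmed values. When these run out, it waits for a search for $i$, or merges with that search if it is already on the stack.

\begin{algorithm}[t]
\caption{$\Slice(V,b)$}\label{alg:slice}
\KwIn{non-empty lists $V_1,\dots,V_k$, modified in place, and $b\in[0,k]$.}
\KwOut{lists $U$ and solutions $\mu$ as in Lemma~\ref{lem:correct}.}
$U_j\gets\emptyset$ for all $j$; no variable is finished; push $([k],(c_1,\dots,c_k))$\;
\While{some variable is unfinished}{
  \lIf{the stack is empty}{$\Open(i)$ for some unfinished $i$}
  \uElseIf{the top group $(G,g)$ violates no ceiling}{
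    \textsc{Confirm}: for all $j\in G$, add $g(j)$ to $U_j$ and set $\mu(j,g(j))\gets g$\;
    pop; if $b\neq0$, mark $b$ finished\;
  }
  \Else{
    let $(G,g)$ be the top group, and let $(i,j,f)$ be violated by $g$\;
    \uIf{$i\in G$}{
      \textsc{Delete}: remove $g(i)$ from $V_i$\;
      if $c_i$ exists, set $g(i)\gets c_i$; otherwise mark all of $G$ finished and pop\;
    }
    \uElseIf{$g(i)<\max U_i$}{
      \textsc{Advance}: set $g(i)$ to the next value of $U_i$\;
    }
    \uElseIf{$i$ is finished}{
      \textsc{Abandon}: mark all of $G$ finished and pop\;
    }
    \uElseIf{$i$ lies in a group $(H,h)$ on the stack}{
      \textsc{Merge}: replace $(H,h)$ and all groups above it by one group, taking the union of their sets and the pointwise maximum of their vectors\;
    }
    \lElse{$\Open(i)$}
  }
}
\Return copies of $U_1,\dots,U_k$, and $\mu$\;
\BlankLine
\textbf{Procedure} $\Open(i)$: if $c_i$ does not exist, mark $i$ finished; otherwise push $(\{i\},g')$, where $g'$ is $\mu(i,\max U_i)$ with its $i$-th entry replaced by $c_i$\;
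\end{algorithm}

It is essential that a deleted value is used by no solution at all, inside or outside $Z$. Later slices then never have to look at it.

\begin{lemma}\label{lem:correct}
Algorithm~\ref{alg:slice} does not change $\Sol(V)$. It returns $U_j=\{e(j):e\in Z\}$ for every $j$. For $q\in U_j$, the vector $\mu(j,q)$ is the least element of $\{e\in Z:e(j)=q\}$. Different \textsc{Confirm} steps handle different vectors, and the first handles the least element of $\Sol(V)$.
\end{lemma}

\begin{proof}
We show that the following invariants hold before each iteration. A \emph{solution} always means an element of $\Sol(V)$.
\begin{description}
\item[(I1)] $\Sol(V)$ is unchanged, and $U_j$ is an initial segment of $V_j$. For $q\in U_j$, the vector $\mu(j,q)$ belongs to $Z\cap(U_1\times\dots\times U_k)$, has $j$-th entry $q$, and lies below every solution $e$ with $e(j)\ge q$.
\item[(I2)] The sets on the stack are disjoint and contain no finished variable. Each group $(G,g)$ has $g(j)=c_j$ for $j\in G$ and $g(j)\in U_j$ for $j\notin G$. A solution that is $j$-fresh for one $j\in G$ is $j$-fresh for all $j\in G$; we call it \emph{$G$-fresh}. Every $G$-fresh solution is at least $g$.
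\item[(I3)] If $H$ is below $G$ on the stack, every $H$-fresh solution is $G$-fresh.
\item[(I4)] If $j$ is finished, no element of $Z$ is $j$-fresh.
\end{description}
Initially every solution is $j$-fresh for every $j$, so the invariants hold. The initial group performs only \textsc{Delete} steps until it is confirmed or all variables are finished. Hence all $U_j$ are non-empty whenever another step is taken.

\emph{Confirm.} The vector $g$ is a solution. By (I2), it lies below every solution $e$ with $e(j)\ge g(j)$ for some $j\in G$. At the first confirmation, $g$ is therefore the least solution, and belongs to $Z$. If $b\ne0$, we then have $U_b=\{g(b)\}$, so finishing $b$ respects (I4). At later confirmations $b\notin G$, so $g(b)\in U_b$ and again $g\in Z$. This gives (I1). The other groups are disjoint from $G$, so their candidates and their fresh solutions do not change. Moreover, $g$ uses a value that was not yet confirmed, so it differs from all earlier vectors $\mu(j,q)$.

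\emph{Open.} If $c_i$ does not exist, no solution is $i$-fresh, and $i$ may be finished. Otherwise every $i$-fresh solution has $i$-th entry at least $c_i$ and, by (I1), is at least $\mu(i,\max U_i)$. So the new group satisfies (I2). If the stack was empty, (I3) is trivial; the other case is treated below.

In all remaining cases the top vector $g$ violates some $(i,j,f)$. By (I2) and Observation~\ref{obs:advance},
\begin{equation}\label{eq:step}
e(i)>g(i)\quad\text{for every $G$-fresh solution $e$.}
\end{equation}

\emph{Delete.} A solution with $e(i)=g(i)=c_i$ would be $G$-fresh, contradicting~\eqref{eq:step}. So the deletion loses no solution. It does not affect the other groups, whose $i$-th entries lie in $U_i$. If there is a new candidate, it is a lower bound on $e(i)$ for every $G$-fresh $e$. If there is none, no solution is $G$-fresh, and $G$ may be finished.

\emph{Advance.} By~\eqref{eq:step}, and since $U_i$ is an initial segment of $V_i$, the new vector is still a lower bound.

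In the last three cases $g(i)=\max U_i$, so~\eqref{eq:step} says that
\begin{equation}\label{eq:wait}
\text{every $G$-fresh solution is $i$-fresh.}
\end{equation}
For \textsc{Abandon}, (I4) and~\eqref{eq:wait} show that $Z$ has no $G$-fresh element. For $\Open(i)$, \eqref{eq:wait} extends (I3) to the new group. For \textsc{Merge}, (I3) and~\eqref{eq:wait} form a cycle of implications, so all merged groups have the same fresh solutions. Each of their vectors bounds these solutions from below, and hence so does the maximum. The maximum has entry $c_j$ for $j$ in the union and a confirmed entry elsewhere. Thus (I2) and (I3) are preserved.

The algorithm terminates by Lemma~\ref{lem:time} below. At that point all variables are finished, so (I4) gives $\{e(j):e\in Z\}\subseteq U_j$. The reverse inclusion and the claim about $\mu$ follow from (I1).
\end{proof}

We now bound the running time. The bound holds throughout the call, which will matter for the delay.

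\begin{lemma}\label{lem:time}
Algorithm~\ref{alg:slice} can be implemented so that each \textsc{Delete} step on $V_i$ costs $O(\deg(i))$ and, at every moment, all other work so far costs $O(km(d+1))$. Here $d$ is the current value of $\max_j|U_j|$.
\end{lemma}

\begin{proof}
We represent $U_j$ by its size and a pointer into $V_j$, so the lists need not be scanned initially. Vector entries are pointers to list cells. Each variable on the stack points to its group. Each group keeps a doubly linked list of the ceilings violated by its vector, with a pointer from each such ceiling to its cell. This list is built in time $O(m)$ and is updated in time $O(\deg(i))$ when the $i$-th entry changes. Selecting the next step thus takes constant time, and a \textsc{Delete} or \textsc{Advance} step on $i$ takes time $O(\deg(i))$, apart from a possible pop.

\emph{Stack operations.} Between two pushes of a variable $i$ by $\Open$, the variable must leave the stack unfinished. This happens only by a confirmation, which enlarges $U_i$. So $\Open$ pushes $i$ at most $|U_i|$ times, and there are at most $kd+1$ pushes in all. A push or a pop costs $O(m)$, including the choice of an unfinished variable and any confirmation or marking. Merging $t\ge2$ groups costs $O(tm)$ and lowers the stack by $t-1$. At most $k$ calls of $\Open$ finish a variable without pushing, each at cost $O(m)$. The total is $O(km(d+1))$.

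\emph{Advances.} Fix a variable $\ell$, and follow the vector of the group containing $\ell$ over time. This vector never decreases. Indeed, \textsc{Delete}, \textsc{Advance} and \textsc{Merge} only raise it, and $\Open(\ell)$ resumes from the vector with which $\ell$ was last confirmed. Charge an \textsc{Advance} that sets $g(i)$ to $q\in U_i$ to the triple $(\ell,i,q)$, for an arbitrary $\ell\in G$. No triple is charged twice. The total cost is therefore $O(k\sum_i\deg(i)|U_i|)=O(kmd)$.

Copying the output lists costs $O(kd)$.
\end{proof}

\section{Enumerating All Satisfying Embeddings}\label{sec:enum}

By Lemma~\ref{lem:translate}, Theorem~\ref{thm:main} follows from the next statement.

\begin{theorem}\label{thm:ceil}
The solutions of a ceiling system can be enumerated with preprocessing time $O(mn)$, delay $O(km)$ and space $O((m+k^2)n)$.
\end{theorem}

We first give a procedure that \emph{emits} all solutions at a good average rate (Algorithm~\ref{alg:all}), and then make the rate uniform. The procedure splits the solutions according to the value of a variable with a longest list. If this list has $d$ values, there are $d$ non-empty parts, and their least solutions are already known. These solutions pay for the $O(kmd)$ steps spent on finding the lists.

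\begin{algorithm}[t]
\caption{Emitting all solutions}\label{alg:all}
\lIf{some $V_j$ is empty}{stop}
$(U,\mu_0)\gets\Slice(V,0)$, emitting $g$ at each \textsc{Confirm} step\;
\lIf{$U_1\ne\emptyset$}{$\Explore(U,\mu_0)$}
\BlankLine
\textbf{Procedure} $\Explore(V,\mu)$:\\
\Indp
choose $b$ with $|V_b|$ maximum\;
\lIf{$|V_b|=1$}{\Return}
\ForEach{$q\in V_b\setminus\{\min V_b\}$}{
  \emph{announce} $e=\mu(b,q)$: emit $e$ unless $e=\mu_0(j,e(j))$ for some $j\in[k]$\;
}
\While{$V_b\neq\emptyset$}{
  $(U',\mu')\gets\Slice(V,b)$\;
  $\Explore(U',\mu')$\;
  remove $\min V_b$ from $V_b$\;
}
\end{algorithm}

A \emph{node} $v$ consists of a call of $\Explore$ together with the call of $\Slice$ that produced its arguments. We write $d_v$ for $|V_b|$ on entry to $\Explore$. The node is a \emph{leaf} if $d_v=1$ and is \emph{inner} otherwise. The call $\Slice(V,0)$ is the \emph{initial call}.

\begin{lemma}\label{lem:once}
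Algorithm~\ref{alg:all} announces no solution twice and emits every solution exactly once. An inner node $v$ makes $d_v-1$ announcements and has $d_v$ children. The recursion tree has depth at most $k$.
\end{lemma}

\begin{proof}
Consider a node, and let $S=\Sol(V)$ on entry to $\Explore$. By Lemma~\ref{lem:correct}, $S$ is the slice computed by its call of $\Slice$. Every value in its lists is used by $S$, and $\mu(b,p)$ is the least element of $S_p=\{e\in S:e(b)=p\}$.

Suppose that the node is inner. Calls of $\Slice$ preserve $\Sol(V)$ and so delete no used value. By induction, the while-loop therefore has one iteration for each original value $p$ of $V_b$, and this iteration starts with $\Sol(V)=\{e\in S:e(b)\ge p\}$. Its slice is $S_p$. So the children partition $S$ into $d_v$ non-empty parts. In all descendants the list of $b$ has one element, which bounds the depth.

We claim that the subtree of the node announces every element of $S$ except the least, exactly once. For a leaf, $|S|=1$ and this is clear. For an inner node, the children announce by induction everything except the vectors $\mu(b,p)$. The node itself announces these, apart from $\mu(b,\min V_b)$, which is the least element of $S$.

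The initial call emits each distinct vector $\mu_0(j,q)$ once, including the least solution. An announcement is suppressed exactly when its vector is one of these.
\end{proof}

\subsection{From Total Time to Worst-Case Delay}

The first bound in the next lemma shows that solutions are emitted early enough. The second allows us to store only a limited number of them.

\begin{lemma}\label{lem:rate}
There are numbers $P=O(mn)$, $\Delta=O(km)$ and $B=O(kn)$ such that Algorithm~\ref{alg:all} has the following properties.
\begin{enumerate}
\item[(a)] At any moment at which it has emitted $E$ solutions, it has taken at most $P+E\Delta$ steps.
\item[(b)] Any interval of its execution during which it emits $E$ solutions has at most $(B+E)\Delta$ steps.
\end{enumerate}
It uses space $O((m+k^2)n)$.
\end{lemma}

\begin{proof}
We keep pointers to the vectors of $\mu_0$ in a $k\times n$ array, so an announcement takes time $O(k^2)$. Setting up this array and performing the deletions of the initial call cost $O(mn)$. Since $km\le mn$, the case without solutions is covered by Lemma~\ref{lem:time}.

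We charge every other step to a node that is active when the step is taken. Node $v$ pays for its own call of $\Slice$, excluding deletions, which costs $O(kmd_v)$ by Lemma~\ref{lem:time}. It pays $O(k^2d_v)$ for its announcements and the control of its loops. It also pays for all deletions from its own lists, including those made by the $\Slice$ calls of its children. Each value is deleted at most once, so these cost $O(\sum_j\deg(j)|V_j|)=O(md_v)$. Altogether,
\begin{equation}\label{eq:charge}
\text{node $v$ is charged $O(kmd_v)$ steps.}
\end{equation}

(a) A confirmation enlarges each $U_j$ by at most one. During the initial call we therefore have $d\le E+1$, and Lemma~\ref{lem:time} gives the claim. After that call, $d_v\le d_{\mathrm{root}}\le E$ for every node $v$.

Let $I$ be the set of inner nodes that have completed their announcements. The announced solutions are distinct, and each has been emitted, either when announced or in the initial call. Hence
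\[
\sum_{v\in I}d_v\le2\sum_{v\in I}(d_v-1)\le2E .
\]
Every node started so far is the root or a child of a node in $I$, so at most $2E+1$ leaves have been started. At most one started inner node is outside $I$. The sum of $d_v$ over all started nodes is thus at most $2E+(2E+1)+E$. Now apply~\eqref{eq:charge}.

(b) At most $2(k+1)$ nodes are active at an endpoint of the interval, and each has $d_v\le n$. Every other node that is charged during the interval runs entirely within it. The initial call confirms at most $kn$ vectors, so at most $kn$ announcements are ever suppressed. The inner nodes that run entirely within the interval therefore satisfy $\sum d_v\le2(E+kn)$. Every charged leaf other than the root is a child of one of the inner nodes just counted. Hence the sum of $d_v$ over all charged nodes is $O(E+kn)$, and~\eqref{eq:charge} gives the claim.

\emph{Space.} The tables take $O(mn)$ words and the stack of groups takes $O(km)$. At most $k+1$ nodes are active, each with $O(kn)$ words of lists. One family $\mu$ consists of at most $kn$ vectors and takes $O(k^2n)$ words. Apart from $\mu_0$, each family is discarded before the next call of $\Slice$.
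\end{proof}

To finish, we place the emitted solutions in a queue and release one every $O(\Delta)$ steps, pausing the algorithm while the queue is long. Appendix~\ref{app:queue} verifies the following routine lemma.

\begin{lemma}\label{lem:queue}
Suppose that an algorithm emits vectors of length $k\le\Delta$ and satisfies (a) and (b) of Lemma~\ref{lem:rate} for known $P,\Delta,B$. Then these vectors can be enumerated with preprocessing time $O(P)$, delay $O(\Delta)$ and additional space $O(P+\Delta+kB)$.
\end{lemma}

Lemmas~\ref{lem:once}, \ref{lem:rate} and~\ref{lem:queue} prove Theorem~\ref{thm:ceil}, and hence Theorem~\ref{thm:main}. Since the proof does not use strings, it also applies to cyclic joins over X-underbar structures.

\begin{corollary}\label{cor:cq}
Let $\mathfrak B$ be a structure with universe $[n]$, unary relations and binary relations closed under pointwise minimum. Let its relations be given as lists, and let $\lVert\mathfrak B\rVert\ge n$ be its size. The answers to a conjunction of $s$ atoms in $k\le n$ variables, all free, can be enumerated with preprocessing time $O(s\lVert\mathfrak B\rVert)$ and delay $O(ks)$.
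\end{corollary}

\begin{proof}
Atoms with a single variable restrict the sets $V_i$. For a binary relation $R$, let $f(p)=\max\{q:(p,q)\in R\}$ and $f'(q)=\max\{p:(p,q)\in R\}$. If $q\le f(p)$ and $p\le f'(q)$, then $(p,q)$ is the minimum of the pairs $(p,f(p))$ and $(f'(q),q)$ of $R$, and so belongs to $R$. The converse is immediate. Thus each remaining atom amounts to two ceilings, and Theorem~\ref{thm:ceil} applies with $m=O(s)$.
\end{proof}

\subsection{Conditional Lower Bound}

Unless SETH fails, matching with left-convex constraints cannot be solved in time $O(T^{1-\epsilon})$ for any $\epsilon>0$, even if $|u|=2$ and $|\C|=1$~\cite[Section~4.1]{AMRS}. On these instances our delay is constant, and the preprocessing followed by one delay decides matching. Under SETH, the preprocessing time in Theorem~\ref{thm:main} therefore cannot be lowered to $O(T^{1-\epsilon})$.

\subsection{Languages That Are Left- and Right-Convex}

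In a monotone system, a lower bound on one variable implies a lower bound on another, whatever the remaining variables do. These implications form a digraph of size $O(mn)$ whose closed sets describe the solutions. We can then pass from one solution to another by adding a single strong component. Appendix~\ref{app:monotone} proves the following result in this way.

\begin{theorem}\label{thm:monotone}
The solutions of a monotone ceiling system can be enumerated with preprocessing time $O(mn)$, delay $O(m)$ and space $O((m+k^2)n)$.
\end{theorem}

Together with Lemma~\ref{lem:translate}, this proves Theorem~\ref{thm:both}. If $|\C|=O(|u|)$, the delay is within a constant factor of the time needed to write down one embedding.

\section{Hardness Results for All Other Classes}\label{sec:hard}

Length constraints are both left- and right-convex, so the first part of Theorem~\ref{thm:dichotomy} follows from Theorem~\ref{thm:main}. The second part follows from the next theorem, which includes the hardness results in~\cite[Theorems~6.1, F.1 and~F.2]{AMRS}.

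\begin{theorem}\label{thm:hard}
Let $L$ and $L'$ be fixed regular languages, possibly equal, such that $L$ is not left-convex and $L'$ is not right-convex. Then matching with length constraints, $L$-constraints and $L'$-constraints is NP-complete. Under the exponential time hypothesis, it cannot be solved in time $2^{o(|\doc|+|\C|)}$.
\end{theorem}

We will turn any failure of convexity into a gadget for a clause with three literals. The first step is to choose a counterexample that has no words of $L$ between its two extremes.

\begin{lemma}\label{lem:minimal}
If $L$ is not left-convex, there are words $x\ne\varepsilon$, $y$ and $z\neq\varepsilon$ such that $xyz\in L$ and $y\in L$, but $x'yz'\notin L$ for every non-empty suffix $x'$ of $x$ and every prefix $z'\ne z$ of $z$.
\end{lemma}

\begin{proof}
Call $(x,y,z)$ a counterexample if $xyz\in L$, $y\in L$ and $xy\notin L$. Then $x$ and $z$ are non-empty. Choose a counterexample with $|x|+|z|$ minimum. Suppose that $x'yz'\in L$, where $x=x''x'$ and $z=z'z''$ with $x',z''\ne\varepsilon$. If $xyz'\in L$, then $(x,y,z')$ is a smaller counterexample. If $xyz'\notin L$, then $(x'',x'yz',z'')$ is a smaller counterexample. Both cases contradict the choice.
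\end{proof}

Given a language $L$, a word $W$ and letters $a,b$, call a pair $(p,q)$ with $1\le p<q\le|W|$ \emph{admissible} if $W[p]=a$, $W[q]=b$ and $W[p+1:q-1]\in L$. In our gadget, three bits move the sides of a rectangle by one unit each. The clause holds exactly when the rectangle contains an admissible pair.

\begin{lemma}\label{lem:gadget}
In each of the following cases there are a word $W$, letters $a,b$ and numbers $p^-,p^+,q^-,q^+\in[|W|-1]$ such that the stated equivalence holds for all $\alpha,\beta,\gamma\in\{0,1\}$.
\begin{enumerate}
\item If $L$ is not left-convex, then $[p^-+\gamma,\,p^++\alpha]\times[q^-+\gamma,\,q^++\beta]$ contains an admissible pair if and only if $\alpha\vee\beta\vee\neg\gamma$.
\item If $L$ is not right-convex, then $[p^-+\alpha,\,p^++\gamma]\times[q^-+\beta,\,q^++\gamma]$ contains an admissible pair if and only if $\neg\alpha\vee\neg\beta\vee\gamma$.
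\end{enumerate}
\end{lemma}

\begin{proof}
(1) Take $x,y,z$ from Lemma~\ref{lem:minimal}. Let $a$ be the last letter of $x$ and $b$ the first letter of $z$. Put $h=|xyz|+2$ and $W=(a\,xyz\,b)^2$. In the second half of $W$, consider the positions
\[
p_0=h+1,\qquad p_1=p_0+|x|,\qquad q_0=p_1+|y|+1,\qquad q_1=q_0+|z|=2h .
\]
Positions $p_0,p_1$ carry $a$ and positions $q_0,q_1$ carry $b$. The pairs $(p_0,q_1)$ and $(p_1,q_0)$ enclose $xyz$ and $y$, respectively, and so are admissible.

For $t\in[0,h]$, let $\rho_t=[p_0-t,\,p_1-1]\times[q_0-t,\,q_1-1]$. Every pair in $\rho_0$ encloses a word $x'yz'$ as in Lemma~\ref{lem:minimal}, so $\rho_0$ has no admissible pair. The rectangle $\rho_h$ contains the admissible pair $(p_1-h,q_0-h)$ from the first half of $W$. Let $t\ge1$ be least such that $\rho_t$ contains an admissible pair, and set
\[
p^-=p_0-t,\qquad p^+=p_1-1,\qquad q^-=q_0-t,\qquad q^+=q_1-1 .
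\]
These numbers lie in $[2h-1]$. If $\alpha=1$, the rectangle in the statement contains $(p_1,q_0)$. If $\beta=1$, it contains $(p_0,q_1)$. If $\gamma=0$, it contains $\rho_t$. In the remaining case it equals $\rho_{t-1}$, which has no admissible pair.

(2) Apply (1) to $L^R$, and let $N=|W|$. The admissible pairs for $L$, $W^R$ and the letters $b,a$ are the images of the old ones under $(p,q)\mapsto(N+1-q,N+1-p)$. This map sends the rectangle of (1) to
\[
[N-q^++\alpha',\ N-q^-+\gamma']\times[N-p^++\beta',\ N-p^-+\gamma'],
\]
where $\alpha'=1-\beta$, $\beta'=1-\alpha$ and $\gamma'=1-\gamma$. The four new constants lie in $[N-1]$, and the clause $\alpha\vee\beta\vee\neg\gamma$ becomes $\neg\alpha'\vee\neg\beta'\vee\gamma'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
An embedding can be checked in polynomial time, so the problem is in NP. For hardness, let $F$ be a 3-CNF formula with $r$ variables.

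\emph{Two types of clauses.} Introduce $s=2r+2$ bits $\xi_1,\dots,\xi_s$: a bit $\langle\lambda\rangle$ for each literal $\lambda$, and two constant bits $\mathbf0$ and $\mathbf1$. For each variable $X$, take the clauses
\[
\langle X\rangle\vee\langle\bar X\rangle\vee\neg\mathbf1
\qquad\text{and}\qquad
\neg\langle X\rangle\vee\neg\langle\bar X\rangle\vee\mathbf0 ,
\]
which force the two bits to be complementary. For each clause $\lambda_1\vee\lambda_2\vee\lambda_3$ of $F$, take $\langle\lambda_1\rangle\vee\langle\lambda_2\rangle\vee\neg\langle\bar\lambda_3\rangle$. The resulting clauses $K_1,\dots,K_t$ are simultaneously satisfiable if and only if $F$ is satisfiable. Each has one of the two types of Lemma~\ref{lem:gadget}. Let $W_h,a_h,b_h$ be the gadget for the type of $K_h$, built from $L$ for the first type and from $L'$ for the second.

\emph{Representing the bits.} Fix any letter $c$, and let
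\[
\doc=c^{2s+1}\,W_1\cdots W_t\,c,\qquad u=c^{s+1}\,a_1b_1\cdots a_tb_t\,c .
\]
The constraint $(1,|u|,[|\doc|-2,|\doc|-2])$ forces $e(1)=1$ and $e(|u|)=|\doc|$. For $\ell\in[s]$, the constraint $(1,\ell+1,[2\ell-2,2\ell-1])$ forces $e(\ell+1)\in\{2\ell,2\ell+1\}$. We interpret
\[
\xi_\ell=e(\ell+1)-2\ell .
\]
For the two constant bits, we shrink the interval to the appropriate single length.

\emph{Representing the clauses.} Let $i,i+1$ be the positions of $a_hb_h$ in $u$, and let $o\ge2s+1$ be the number of letters before $W_h$ in $\doc$. Add the constraint $(i,i+1,L)$ or $(i,i+1,L')$, according to the type of $K_h$. We further require $(e(i)-o,\,e(i+1)-o)$ to lie in the rectangle that Lemma~\ref{lem:gadget} assigns to the bits of $K_h$. This amounts to four inequalities, each of the form
\[
e(j)-o\le\kappa+\xi_\ell\qquad\text{or}\qquad e(j)-o\ge\kappa+\xi_\ell ,
\]
with $j\in\{i,i+1\}$ and $\kappa\in[|W_h|-1]$. Such an inequality says that the length $e(j)-e(\ell+1)-1$ of the $(\ell+1,j)$-gap is at most, or at least, $\nu=o+\kappa-2\ell-1$. Since $1\le\nu\le|\doc|$, it is the length constraint $(\ell+1,j,[0,\nu])$ or $(\ell+1,j,[\nu,|\doc|])$.

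\emph{Correctness.} Each rectangle lies in $[|W_h|]^2$. A satisfying embedding therefore defines bits and, for each $h$, an admissible pair of $W_h$ in the rectangle of $K_h$. By Lemma~\ref{lem:gadget}, the bits satisfy all clauses. Conversely, suppose that some bits satisfy all clauses. Put $e(1)=1$, $e(\ell+1)=2\ell+\xi_\ell$ and $e(|u|)=|\doc|$, and map each $a_hb_h$ to an admissible pair in its rectangle. The blocks occur in the same order in $u$ and $\doc$, so this is an embedding. It satisfies all constraints by construction.

The gadgets have constant size. Hence $|\doc|$ and $|\C|$ are linear in the number of variables and clauses of $F$. Under the exponential time hypothesis, 3-SAT has no algorithm that is subexponential in this number~\cite{IPZ}, which gives the last claim.
\end{proof}

\section{Conclusions and Future Work}

In the presence of length constraints, the choice of constraint languages leaves only two possibilities. Either matching is NP-complete, or all results can be enumerated after a preprocessing linear in the document, with a delay that is a small polynomial in the query alone.

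We do not know whether the extra factor $|u|$ in Theorem~\ref{thm:main}, compared with Theorem~\ref{thm:both}, is necessary. Our charging argument also needs every position of $u$ to appear in the output, so it does not cover projections. Finally, the dichotomy does not classify queries without length constraints, for which further tractable classes exist. For example, a satisfiable $\{\ta\ta,\varepsilon\}$-constraint joins positions of $u$ at distance at most three, so queries using only this language can be matched by dynamic programming.

\appendix

\section{Full Details for Section~\ref{sec:enum}}

\subsection{Proof of Lemma~\ref{lem:queue}}\label{app:queue}

Call the given algorithm the \emph{producer}, and append every vector that it emits to a queue. The preprocessing runs the producer for $P$ steps. The enumeration then proceeds in rounds $1,2,\dots$. If the queue holds at most $B$ vectors at the start of a round, we run the producer for $\Delta$ further steps, or until it halts. Otherwise we pause it for this round. The round ends by removing and outputting the first vector of the queue, or by signalling the end if the queue is empty. Each round takes time $O(\Delta)$.

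We must show that the queue is non-empty at the output step of round $r$ if the producer has not halted. Suppose first that it has never been paused. It has then taken $P+r\Delta$ steps and, by (a), emitted at least $r$ vectors. Only $r-1$ have been removed.

Otherwise, let $r_0\le r$ be the last round in which it was paused. That round started with at least $B+1$ vectors in the queue. Since then the producer has taken $(r-r_0)\Delta$ steps and, by (b), emitted at least $r-r_0-B$ vectors. In the same period $r-r_0$ vectors have been removed, so at least one remains.

Writing one word to the queue takes at least one step. The queue therefore has $O(P)$ words after the preprocessing. It grows only in rounds that start with at most $B$ vectors, and then by $O(\Delta)$ words. This gives the space bound. \qed

\subsection{Proof of Theorem~\ref{thm:monotone}}\label{app:monotone}

We may assume that all $V_j$ are non-empty.

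\paragraph{The implication graph.}
The vertices are the pairs $(j,q)$ with $q\in V_j$, and one further vertex $\bot$. Each $(j,q)$ has an edge to $(j,q')$, where $q'$ is the predecessor of $q$ in $V_j$, if it exists. For each ceiling $(i,j,f)$, the vertex $(j,q)$ also has an edge to $(i,p)$, where $p$ is the least element of $V_i$ with $f(p)\ge q$. If there is no such $p$, this edge leads to $\bot$. By monotonicity, the edges for one ceiling are found in one simultaneous scan of $V_i$ and $V_j$. The graph is thus built in time $O(mn)$.

Call a vertex set \emph{closed} if no edge leaves it. For $e\in V_1\times\dots\times V_k$, put $I(e)=\{(j,q):q\in V_j,\ q\le e(j)\}$. We claim that $e$ is a solution if and only if $I(e)$ is closed.

Let $e$ be a solution, let $(i,j,f)$ be a ceiling, and let $q\le e(j)$. Then $f(e(i))\ge q$, so the corresponding edge from $(j,q)$ ends in $I(e)$. Conversely, if $I(e)$ is closed, the corresponding edge from $(j,e(j))$ ends in some $(i,p)$ with $p\le e(i)$. Then $f(e(i))\ge f(p)\ge e(j)$. This proves the claim.

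Let $I_0$ be the set of vertices reachable from the vertices $(j,\min V_j)$. By the claim, $e\mapsto I(e)$ is a bijection between the solutions and the closed sets that contain $I_0$ and avoid $\bot$. If $\bot\in I_0$, there is no solution. Otherwise $I_0=I(e_0)$ for a solution $e_0$.

\paragraph{A tree of solutions.}
In linear time, compute the strong components and number them so that no edge leads to a component with a higher number. Every closed set is a union of components. For a solution $e\neq e_0$, remove from $I(e)$ the highest-numbered component of $I(e)\setminus I_0$. No edge enters this component from the rest of $I(e)$, so the remaining set is closed. We call the corresponding solution the \emph{parent} of $e$.

This defines a tree on all solutions, with root $e_0$ and depth at most $kn$. The children of $e$ are the solutions $e'$ such that $I(e')$ is the disjoint union of $I(e)$ and one component $K$, numbered higher than every component of $I(e)\setminus I_0$. The highest of the latter numbers is known from the step that produced $e$.

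\paragraph{Finding the children.}
For each component $K$, precompute the set $J(K)$ of variables that occur in it, and its largest value for each of them. Because of the predecessor edges, the values of a variable $j$ in $K$ are consecutive in $V_j$. Hence $I(e)\cup K$ is a disjoint union of the form $I(e')$ exactly when, for every $j\in J(K)$, the component $K$ contains $(j,q)$ for the successor $q$ of $e(j)$ in $V_j$.

We find these components in time $O(k)$: look up the components of the at most $k$ successors, and keep those that occur $|J(K)|$ times. The sets $J(K)$ of the kept components are pairwise disjoint. For each of them, $e'$ differs from $e$ only on $J(K)$. So we can test whether $e'$ is a solution in time $O(\sum_{j\in J(K)}\deg(j))$. All children of $e$, represented by their components, are therefore found in time $O(m)$.

\paragraph{The traversal.}
Traverse the tree depth-first, storing for each solution on the current path its vector and its list of children. This takes space $O(k^2n)$ and time $O(m)$ per move. Following the alternating output method~\cite{Uno}, output a solution of even depth on entering it and a solution of odd depth on leaving it. Any three consecutive moves contain two consecutive moves in the same direction, or a complete visit of a leaf. In both cases a solution is output. The delay is therefore $O(m)$. \qed

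\end{document}
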